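# A short proof of the De Concini–Procesi decomposition for toric arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Concini and Procesi decomposed the cohomology of the complement of a toric arrangement as a sum over its layers, with an explicit basis of differential forms. We prove their theorem, including the basis, by one induction on the number of hypersurfaces. The only tool is the residue sequence of a single smooth hypersurface. We then deduce formality and give the integral and filtered versions.

## 1. Statement and context

### The theorem

Cohomology has complex coefficients unless stated otherwise. Let $T=\operatorname{Hom}(\Lambda,\mathbb C^*)$ be a torus of dimension $r$. For $\chi\in\Lambda$, write $e^\chi$ for the corresponding function on $T$, and put $\psi_\chi=d\log e^\chi$.

A *toric arrangement* is a list of functions $u_i=a_ie^{\chi_i}$, $1\le i\le n$, with $a_i\in\mathbb C^*$ and $\chi_i\neq0$. The $\chi_i$ need not be primitive or distinct. Put
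$$g_i=1-u_i,\qquad H_i=\{g_i=0\},\qquad M=T\setminus\bigcup_iH_i,\qquad \omega_i=d\log g_i .$$
For a set $S=\{i_1<\dots<i_k\}$ of indices, put
$$H_S=\bigcap_{i\in S}H_i,\qquad \omega_S=\omega_{i_k}\wedge\dots\wedge\omega_{i_1},\qquad S_{>j}=\{i\in S:i>j\},$$
with $H_\emptyset=T$ and $\omega_\emptyset=1$. We call $S$ *independent* if the $\chi_i$, $i\in S$, are linearly independent.

A *layer* is a connected component of some $H_S$. It is a coset of a subtorus. To a layer $W$ of codimension $k$ we attach the following.

* The characters that are constant on $W$ form a direct summand $\Lambda_W\subset\Lambda$ of rank $k$. Extend a basis $\xi_1,\dots,\xi_k$ of $\Lambda_W$ to a basis $\xi_1,\dots,\xi_r$ of $\Lambda$. The forms $\psi_J=\bigwedge_{j\in J}\psi_{\xi_j}$, for $J\subset\{k+1,\dots,r\}$, restrict to a basis of $H^*(W)$.
* Let $E_W=\{i:W\subset H_i\}$. The $\chi_i$ with $i\in E_W$ are linear forms on the normal space $N_W=\operatorname{Hom}(\Lambda_W,\mathbb C)$. Let $N_W^\circ$ be the complement of their kernels, and put $V_W=H^k(N_W^\circ)$. For $S\subset E_W$ put $\lambda_S=\bigwedge_{i\in S}d\chi_i/\chi_i$, again in decreasing order.
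* The set $\operatorname{nbc}(W)$ of *no-broken-circuit bases* consists of the $k$-element sets $S\subset E_W$ such that $\chi_j\notin\operatorname{span}_{\mathbb Q}\{\chi_i:i\in S_{>j}\}$ for every $j\in E_W$. Such an $S$ is independent, so $W$ is a component of $H_S$.

**Theorem A** (De Concini–Procesi [DP, Theorem 4.2 and Proposition 4.4]). *For each layer $W$ and each $S\in\operatorname{nbc}(W)$, choose any $f_{S,W}\in\mathbb C[\Lambda_W]$ that equals $1$ on $W$ and $0$ on the other components of $H_S$. Then the forms*
$$f_{S,W}\,\omega_S\wedge\psi_J \tag{1}$$
*are closed, and their classes, over all $W$, $S$ and $J$, form a basis of $H^*(M)$. The classes $[\lambda_S]$, $S\in\operatorname{nbc}(W)$, form a basis of $V_W$. Consequently*
$$H^p(M)\cong\bigoplus_W H^{p-\operatorname{codim}W}(W)\otimes V_W. \tag{2}$$

### Earlier proofs

Looijenga [Lo] obtained the graded form of (2) from the degeneration of a Leray spectral sequence. Bibby [Bi] and Dupont [Du] treat this spectral sequence by mixed Hodge theory. The proof in [DP] produces the forms (1). It uses $D$-modules, a theory of partial fractions, Grothendieck's comparison theorem, and the no-broken-circuit theorem for hyperplanes. Torsion-freeness over $\mathbb Z$ was proved in [dAD, CD].

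The shortest proof of (2) that I know in the literature is due to Moci and Pagaria [MP], following a strategy of Deshpande. It works over $\mathbb Z$ and for subtori of any codimension. It uses a specially chosen embedding of $T$ in a sphere, three lemmas on homotopy colimits, and Alexander duality. The local factors appear as homology groups of posets, and it gives no forms.

Deletion and restriction is the classical method for hyperplanes [OT, JR], and it has also been applied to tori.

* Deshpande and Sutar [DS] use the residue sequence. They assume at each step that the cohomology of the deleted complement surjects onto that of the restricted complement. This can fail for two hypersurfaces.
* Liu, Tran and Yoshinaga [LTY] split the corresponding long exact sequence for central arrangements, using torus cycles and meridian cycles, and obtain the Poincaré polynomial.
* Bazzocchi, Pagaria and Pismataro [BPP] extend that splitting to noncentral arrangements by a second induction. Bibby and Ramsey [BR] combine the results of [BPP] with a no-broken-circuit basis found by Gröbner methods.

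Formality was proved in [DP] for unimodular arrangements. Dupont [Du] proved it in general by purity, and [CDDMP] proved it with explicit forms obtained from coverings.

### What is new

The theorems are known; the contribution is the proof. Sections 2 and 3 prove all of Theorem A, for every toric arrangement, from the residue sequence alone. They use no $D$-modules, partial fractions, spectral sequences, Hodge theory, homotopy colimits or coverings. They also assume nothing about hyperplane arrangements, since that case comes out of the same lemma.

The idea is to induct on a statement about arbitrary, *possibly disconnected* manifolds, in which the coefficients of the forms are prescribed only on the sets $H_S$. With this freedom, the residues of the proposed basis forms are exactly a proposed basis for the restricted arrangement. Surjectivity of the residue map, which is the difficulty in the earlier deletion–restriction arguments, then follows at once from the induction hypothesis.

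The forms (1) come from [DP], and the pattern of the induction comes from the hyperplane case. Reading no-broken-circuit sets as flags for iterated residues is also familiar from that case; see [Sz].

Sections 4 and 5 are not needed for Theorem A. They recover the formality theorem of [DP] and the refinements of (2).

## 2. A basis lemma

We use the following textbook fact ([Le]; [Ph, Chapter III]). Restriction of a form to a submanifold always means pullback.

**Residue sequence.** *Let $g$ be a holomorphic function on a complex manifold $N$, with $dg\ne0$ along $Y=g^{-1}(0)$. There is an exact sequence*
$$\cdots\to H^p(N)\to H^p(N\setminus Y)\xrightarrow{\operatorname{Res}}H^{p-1}(Y)\to H^{p+1}(N)\to\cdots .$$
*If $\beta,\gamma$ are holomorphic forms on $N$ and $\eta=\frac{dg}{g}\wedge\beta+\gamma$ is closed on $N\setminus Y$, then $\beta|_Y$ is closed and $\operatorname{Res}[\eta]=[\beta|_Y]$.*

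This is the sequence of the pair $(N,N\setminus Y)$ combined with the Thom isomorphism. The last assertion is Cauchy's formula on small circles around $Y$.

Now let $X$ be any complex manifold, possibly disconnected or empty, with holomorphic functions $g_1,\dots,g_n$. Define $H_i$, $H_S$, $M$, $\omega_S$ and layers as in Section 1, with $X$ in place of $T$.

Call $(X;g_1,\dots,g_n)$ *clean* if it has finitely many layers, every layer $Z$ is a complex submanifold, and every $g_j|_Z$ either vanishes identically or has $0$ as a regular value.

An *nbc pair* $(S,W)$ consists of a set $S\subset\{1,\dots,n\}$ and a component $W$ of $H_S$ such that, for each $j=1,\dots,n$,
$$g_j\text{ does not vanish identically on the component of }H_{S_{>j}}\text{ containing }W. \tag{$*_j$}$$

**Lemma.** *Let $(X;g_1,\dots,g_n)$ be clean. Suppose that for each nbc pair $(S,W)$ we are given a family of homogeneous holomorphic forms $\alpha$ on $X$ such that:*

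1. *each $\omega_S\wedge\alpha$ is closed on $M$;*
2. *the restrictions $\alpha|_W$ are closed and represent a basis of $H^*(W)$;*
3. *each $\alpha$ restricts to zero on the other components of $H_S$.*

*Then the classes of all the forms $\omega_S\wedge\alpha$ form a basis of $H^*(M)$.*

**Proof.** We induct on $n$. If $n=0$, then $M=X$ and the nbc pairs are the pairs $(\emptyset,W)$ with $W$ a component of $X$. The claim follows from conditions 2 and 3.

Let $n>0$. A component of $X$ on which $g_n$ vanishes identically contains no point of $M$. By $(*_n)$, it also contains the layer of no nbc pair. Discard all such components. Now $(*_n)$ holds automatically, and $Y=H_n$ is a smooth hypersurface, possibly empty. The two families
$$\mathcal A'=(X;g_1,\dots,g_{n-1}),\qquad \mathcal A''=(Y;g_1|_Y,\dots,g_{n-1}|_Y)$$
are clean, because their layers are layers of the original family. Let $M'$ and $M''$ be their complements. Then $M''$ is the zero set of $g_n$ in $M'$, and $M=M'\setminus M''$.

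For $S\subset\{1,\dots,n-1\}$, the conditions $(*_j)$ with $j<n$ say directly that:

* $(S,W)$ is an nbc pair if and only if it is an nbc pair of $\mathcal A'$;
* $(S\cup\{n\},W)$ is an nbc pair if and only if $(S,W)$ is an nbc pair of $\mathcal A''$.

The forms attached to pairs of the first kind are holomorphic on $M'$. They are closed there because $M$ is dense in $M'$. By induction, they give a basis of $H^*(M')$.

A form attached to a pair of the second kind is $\frac{dg_n}{g_n}\wedge(\omega_S\wedge\alpha)$. Its residue is the closed form $(\omega_S\wedge\alpha)|_{M''}$. Thus the forms $\alpha|_Y$ satisfy condition 1 for $\mathcal A''$. They satisfy conditions 2 and 3 because $H_S\cap Y=H_{S\cup\{n\}}$. By induction, the residues give a basis of $H^*(M'')$.

In particular, $\operatorname{Res}$ is onto in every degree, so the residue sequence breaks into short exact sequences
$$0\to H^p(M')\to H^p(M)\xrightarrow{\operatorname{Res}}H^{p-1}(M'')\to0 .$$
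Our classes consist of a basis of the left term together with lifts of a basis of the right term. Hence they form a basis of the middle term. ∎

## 3. Proof of Theorem A

*The arrangement is clean.* On a coset of a subtorus, $u_j$ is either constant or has nowhere vanishing differential.

*The nbc pairs are the expected ones.* Let $W$ be a component of $H_S$, and let $Z$ be the component of $H_{S_{>j}}$ containing $W$. The function $u_j$ is constant on $Z$ exactly when $\chi_j\in\operatorname{span}_{\mathbb Q}\{\chi_i:i\in S_{>j}\}$. In that case the constant is $1$ exactly when $j\in E_W$. Also, $\operatorname{codim}W$ is the rank of $\{\chi_i:i\in S\}$. So $(S,W)$ is an nbc pair if and only if $S\in\operatorname{nbc}(W)$.

*The forms satisfy the hypotheses.* Let $S\in\operatorname{nbc}(W)$ and $k=|S|$. The functions $u_i$, $i\in S$, factor through the projection
$$\pi:T\to\operatorname{Hom}(\Lambda_W,\mathbb C^*)\cong(\mathbb C^*)^k .$$
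The components of $H_S$ are finitely many fibres of $\pi$, so $f_{S,W}$ exists by interpolation. The form $f_{S,W}\,\omega_S$ is the pullback of a holomorphic $k$-form on an open subset of $(\mathbb C^*)^k$, so it is closed. Hence the forms $\alpha=f_{S,W}\psi_J$ satisfy condition 1. Conditions 2 and 3 hold by the choice of $f_{S,W}$. By the Lemma, the forms (1) give a basis of $H^*(M)$.

*The local factor.* Apply the Lemma to $N_W$ and the linear functions $\chi_i$, $i\in E_W$. All intersections are linear subspaces, so we may take the single form $\alpha=1$ for each nbc pair. In degree $k$ we obtain the basis $[\lambda_S]$, $S\in\operatorname{nbc}(W)$, of $V_W$.

Sending $[\psi_J|_W]\otimes[\lambda_S]$ to the class of (1) now gives the isomorphism (2). ∎

**Remark.** In [DP] there is a second basis, consisting of the forms
$$\frac{f_{S,W}}{\prod_{i\in S}g_i}\,\psi_{\xi_1}\wedge\dots\wedge\psi_{\xi_k}\wedge\psi_J .$$
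Since
$$\omega_i=\frac{u_i}{u_i-1}\,\psi_{\chi_i}, \tag{3}$$
these are nonzero multiples of the forms (1) built from the functions $f_{S,W}/\prod_{i\in S}u_i$. Those functions are also valid choices, so Theorem A covers this basis too.

**Example.** Take $g_1=1-x$ and $g_2=1-xy^3$, which [DS] gives as a case outside its method. The set $H_1\cap H_2$ consists of the three points $(1,\zeta)$ with $\zeta^3=1$. Put $f_\zeta=\frac13(1+y/\zeta+y^2/\zeta^2)$. The residue of $f_\zeta\,\omega_2\wedge\omega_1$ along $H_2$ is
$$f_\zeta\,d\log(1-y^{-3})=d\log(1-\zeta/y).$$
So these classes on $M''$ are residues, although they are not restrictions of classes on $M'$.

## 4. Formality

For independent $S$, let $P_S=\sum_{i\in S}[-1,0]\,\chi_i\subset\Lambda\otimes\mathbb R$. Let $A$ be the linear span of the forms
$$e^\mu\,\omega_S\wedge\psi,\qquad S\text{ independent},\quad \mu\in\Lambda\cap P_S, \tag{4}$$
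where $\psi$ is a translation-invariant holomorphic form on $T$. The arrangement is *unimodular* if every independent set of its characters generates a direct summand of $\Lambda$.

**Theorem B.** *For every toric arrangement, $A$ is an algebra of closed forms and $A\to H^*(M)$ is an isomorphism. In particular, $M$ is formal over $\mathbb C$. In the unimodular case, $A$ is the algebra generated by the $\omega_i$ and the $\psi_\chi$.*

The unimodular case, together with the presentation below, is [DP, Theorem 5.2].

**Proof.** By (3), $\omega_S\wedge\omega_{S'}=0$ unless $S$ and $S'$ are disjoint with independent union. In that case $P_S+P_{S'}=P_{S\cup S'}$. So $A$ is an algebra. The forms (4) are closed because $\psi_\mu\wedge\omega_S=0$, again by (3).

*Surjectivity.* Let $S\in\operatorname{nbc}(W)$ and $w\in W$, and let $L$ be the lattice generated by the $\chi_i$, $i\in S$. Choose representatives $\mu_1,\dots,\mu_m\in P_S$ of the finite group $\Lambda_W/L$. As in [DP], put
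$$f(x)=\frac1m\sum_{s=1}^m e^{\mu_s}(xw^{-1}).$$
For $x\in H_S$, the map $\mu\mapsto e^\mu(xw^{-1})$ is a character of $\Lambda_W/L$, and it is trivial exactly when $x\in W$. So $f$ is a valid choice of $f_{S,W}$. With these choices, the basis (1) lies in $A$.

*Injectivity.* We induct on $r$, the case $r=0$ being clear. Let $\eta\in A$ be exact.

Let $Y$ be a component of some $H_j$. After a translation, $Y$ is a subtorus $\{z=1\}$ with $z$ a primitive character. The nonconstant functions $u_i|_Y$ define a toric arrangement in $Y$, with complement $M_Y$ and algebra $A_Y$. The set $N=M\cup M_Y$ is open in $T$, since it is the complement of all the other components of the $H_i$.

An independent set $S$ contains at most one $i$ with $Y\subset H_i$. If it contains none, the form (4) is holomorphic on $N$. If it contains such an $i$, then $\omega_i-d\log(1-z)$ is holomorphic on $N$. In this case $e^\mu\omega_{S\setminus i}\wedge\psi$ restricts to an element of $A_Y$. Indeed, modulo $\mathbb R\chi_i$ the set $S\setminus i$ stays independent, and $P_S$ maps onto its parallelepiped. Therefore
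$$\eta=d\log(1-z)\wedge\beta+\gamma,$$
with $\beta,\gamma$ holomorphic on $N$ and $\beta|_{M_Y}\in A_Y$. The form $\beta|_{M_Y}$ represents $\operatorname{Res}[\eta]=0$, so it is zero by induction. Hence $\eta$ has no pole along $Y$.

This holds for every $Y$. So the coefficients of $\eta$ in a basis of invariant forms are Laurent polynomials.

By (3), each coefficient of a form (4) has absolute value
$$\text{const}\cdot\prod_{i\in S}\frac{|u_i|^{c_i}}{|u_i-1|},\qquad 0\le c_i\le1 .$$
This stays bounded as $t\to0$ and as $t\to\infty$ along any one-parameter subgroup $t\mapsto t^v$ such that $\langle\chi_i,v\rangle\neq0$ for all $i$. Choose such a $v$ that also separates the finitely many exponents in our Laurent polynomials from each other and from $0$. Boundedness then forces these polynomials to be constant.

So $\eta$ is an invariant form. The invariant forms are the span of the part $W=T$ of the basis (1), and $\eta$ is exact. Hence $\eta=0$.

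*The unimodular case.* Here $\Lambda\cap P_S$ consists of the vertices of $P_S$. By (3), $e^{-\chi_i}\omega_i=a_i(\omega_i-\psi_{\chi_i})$. So every form (4) lies in the algebra generated by the $\omega_i$ and the $\psi_\chi$. ∎

### The presentation in the unimodular case

Assume the arrangement is unimodular. Let $C=\{i_0<\dots<i_k\}$ be a minimal dependent set with $H_C\neq\emptyset$. Each of its characters is an integer combination of the others, so their dependence relation has coefficients $\pm1$. Hence $v_0\cdots v_k=1$ for suitable $v_s=u_{i_s}^{\pm1}$.

Put $\omega_s^\pm=d\log(1-v_s^{\pm1})$. Each of these forms equals $\omega_{i_s}$ or $\omega_{i_s}-\psi_{\chi_{i_s}}$.

**Corollary.** *The algebra $H^*(M)$ is the exterior algebra on the symbols $\omega_i$ and $\psi_\chi$ modulo the following relations:*

* (R1) *$\psi_{\chi+\chi'}=\psi_\chi+\psi_{\chi'}$;*
* (R2) *a product of generators whose characters are linearly dependent is zero;*
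* (R3) *$\prod_{s=1}^k(\omega_s^+-\omega_{s-1}^-)=0$ for each $C$ as above.*

Relation (R3) is the circuit relation of [DP], in the product form found in [CDDMP].

**Proof.** The forms satisfy (R1), and they satisfy (R2) by (3). For (R3), put $\delta_s=v_0\cdots v_{s-1}(1-v_s)$. The $s$-th factor of (R3) is $d\log(\delta_s/\delta_{s-1})$, and $\delta_0+\dots+\delta_k=0$. So the product is a holomorphic $k$-form pulled back from an open subset of a hyperplane in $\mathbb P^k$. It therefore vanishes.

By (R1) and (R2), the abstract algebra is spanned by monomials $\omega_S\psi$, where $S$ is independent and $\psi$ is a product of symbols $\psi_\chi$. By unimodularity, $W=H_S$ is connected.

If $S\notin\operatorname{nbc}(W)$, there is a set $C$ as above with $i_0\notin S$ and $C\setminus i_0\subset S$. Expanded, (R3) reads
$$\sum_s\pm\,\omega_{C\setminus i_s}+(\text{terms with fewer }\omega\text{'s})=0 .$$
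It lets us rewrite $\omega_S$ using sets with fewer elements, or sets of the same size with a smaller sum of indices. So the monomials with $S\in\operatorname{nbc}(W)$ span.

By (R1) and (R2) we may further take $\psi=\psi_J$. These spanning monomials map to the basis (1), with $f_{S,W}=1$. Hence the map to $H^*(M)$ is an isomorphism. ∎

## 5. Two refinements

### Integer coefficients

**Proposition C.** *The decomposition (2) holds over $\mathbb Z$, with $H^k(N_W^\circ;\mathbb Z)\cong\mathbb Z^{\operatorname{nbc}(W)}$ in place of $V_W$.*

**Proof.** We run the induction of the Lemma in integral Borel–Moore homology, with orthants in place of forms. Half-lines represent the classes $\omega_i$ in this way in [BPP].

In the setting of Section 2, suppose that each nbc pair comes with a closed embedding
$$\phi:W\times[0,\infty)^S\to X,\qquad \phi(w,0)=w,\qquad \phi^{-1}(H_i)=\{t_i=0\}\ \text{ for } i\in S.$$
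Given $c\in H^{BM}_*(W)$, push $c\times[(0,\infty)^S]$ forward to $X\setminus\bigcup_{i\in S}H_i$ and restrict it to the open subset $M$. We claim that the resulting map
$$\bigoplus_{(S,W)}H^{BM}_{q-|S|}(W)\to H^{BM}_q(M)$$
is an isomorphism.

This is clear for $n=0$. For $n>0$, discard components and sort the pairs as in the Lemma, and use the exact sequence
$$\cdots\to H^{BM}_q(M')\to H^{BM}_q(M)\xrightarrow{\partial}H^{BM}_{q-1}(M'')\to\cdots .$$
Classes of the first kind are restrictions of the corresponding classes for $\mathcal A'$. The map $\partial$ is natural for closed embeddings and open restrictions. So it sends a class of the second kind, up to sign, to the class for $\mathcal A''$ defined by the face $t_n=0$. By induction $\partial$ is onto, and the claim follows as in the Lemma.

For a toric arrangement, choose $b_i\in\operatorname{Hom}(\Lambda,\mathbb R)$, $i\in S$, dual to the $\chi_i$, $i\in S$. Put $\phi(w,t)=w\exp(\sum t_ib_i)$. Then $u_i\circ\phi=e^{t_i}$, so $\phi$ has the required properties. In $N_W$, use $w+\sum t_ib_i$ instead. Poincaré duality on the complements and on the layers now gives the statement. ∎

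### The filtration by the number of poles

Put $g_I=\prod_{i\in I}g_i$, and let $R_k=\sum_I\mathbb C[\Lambda][g_I^{-1}]$, where $I$ runs over the independent sets with $|I|\le k$. Let $F_k\subset H^*(M)$ consist of the classes of closed forms with coefficients in $R_k$. The following is [DP, Remark 4.3(2)].

**Proposition D.** *The space $F_k$ is spanned by the classes (1) with $\operatorname{codim}W\le k$, and there is a canonical isomorphism*
$$F_k/F_{k-1}\cong\bigoplus_{\operatorname{codim}W=k}V_W\otimes H^{*-k}(W).$$

**Proof.** Fix $W$ of codimension $k$. Choose a translate $K\subset W$ of a compact torus of real dimension $r-k$, such that $|u_j|\ne1$ on $K$ whenever $u_j$ is nonconstant on $W$. Then $K$ is a deformation retract of $W$, and it misses every $H_j$ with $j\notin E_W$.

Embed $N_W$ in the Lie algebra of $T$ using the basis $\xi_1,\dots,\xi_r$. Let $B\subset N_W$ be a small ball about $0$, and put $B^\circ=B\cap N_W^\circ$. The map $(x,w)\mapsto w\exp x$ sends $B^\circ\times K$ into $M$. Pulling back and taking a Künneth component gives
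$$\rho_W:H^*(M)\to H^k(B^\circ)\otimes H^{*-k}(K)=V_W\otimes H^{*-k}(W).$$
This map is computed by integrating over products of a $k$-cycle in $B^\circ$ and a cycle in $K$.

On $B$ minus fewer than $k$ independent hyperplanes, every holomorphic $k$-form is exact: it is closed, and that space has $H^k=0$. By Fubini's theorem, a form with coefficients in $\mathbb C[\Lambda][g_I^{-1}]$, closed or not, therefore contributes zero whenever $I$ is independent and $|I\cap E_W|<k$. So $\rho_W$ kills $F_{k-1}$. It also kills the classes (1) with $|S|=k$ and $S\not\subset E_W$.

Now let $S\subset E_W$ be independent with $|S|=k$. Then $\omega_S$ pulls back to $h\lambda_S$, with $h$ holomorphic on $B$ and $h(0)=1$. For $f\in\mathbb C[\Lambda_W]$ and invariant $\psi$, Cauchy's formula gives
$$\rho_W[f\,\omega_S\wedge\psi]=f(W)\,[\lambda_S]\otimes[\psi|_W]. \tag{5}$$

Thus $\rho_W$ maps the span of the classes (1) attached to $W$ isomorphically onto its target. It kills the classes attached to every other layer of codimension at most $k$.

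Expand a nonzero class in the basis (1), and apply $\rho_W$ for a layer $W$ of the largest codimension $m$ that occurs. The result is nonzero, so the class is not in $F_{m-1}$. This proves the description of $F_k$. The maps $\rho_W$ then give the isomorphism, and by (5) it is independent of all choices. ∎

### The two descriptions of $V_W$

The introduction of [DP] describes $V_W$ as we have. The body of that paper defines it as the span of the classes $v_S=[f/g_S]\in R_k/R_{k-1}$, where $S$ runs over the independent $k$-element subsets of $E_W$. Here we may use a single $f\in\mathbb C[\Lambda_W]$ that equals $1$ on $W$ and $0$ on the other components of all these $H_S$. Indeed, the ideal $(g_i:i\in S)$ is radical by the Jacobian criterion, so $[h/g_S]$ depends only on $h|_{H_S}$. We check that the two descriptions agree.

Multiply by $\psi_{\xi_1}\wedge\dots\wedge\psi_{\xi_k}$ and restrict to a slice $B^\circ\times\{w\}$. By the preceding proof, this defines a map $R_k/R_{k-1}\to V_W$ sending $v_S$ to a nonzero multiple of $[\lambda_S]$. It remains to show that the $v_S$ with $S\in\operatorname{nbc}(W)$ span the others.

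If $S\notin\operatorname{nbc}(W)$, choose $j\in E_W$ and a minimal $I\subset S_{>j}$ whose characters have $\chi_j$ in their span. Let $Z$ be the component of $H_I$ containing $W$. Let $f_0\in\mathbb C[\Lambda_Z]$ equal $1$ on $Z$ and $0$ on the rest of $H_I$. Then $f_0g_j$ vanishes on $H_I$, so
$$f_0g_j=\sum_{i\in I}h_ig_i,\qquad h_i\in\mathbb C[\Lambda_Z]\subset\mathbb C[\Lambda_W].$$
Multiplying by $f/(g_jg_S)$ gives $v_S=\sum_{i\in I}h_i(W)\,v_{(S\cup j)\setminus i}$. Each set on the right is independent and has a smaller sum of indices than $S$. Induction on that sum finishes the check.
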